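\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Direct proofs for two discrete analogs of the Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$ lines in $\R^3$ form at most $\sqrt6\,N^{3/2}$ joints by marking at most $\sqrt{6N}$ points on each line and checking that every joint is marked. The proof needs no induction, no deletion of lines and no Taylor expansion. The same construction gives a short proof of Bourgain's incidence conjecture, without Bezout's theorem or factorization. Both theorems are due to Guth and Katz.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{joint} of a set of lines in $\R^3$ is a point lying on three of the lines whose directions are linearly independent. The joints problem, which goes back to \cite{CEGPSSS}, asks for the largest number of joints that $N$ lines can have. The $3m^2$ axis-parallel lines through an $m\times m\times m$ grid have $m^3$ joints, so the exponent in the following theorem of Guth and Katz \cite{GK} is the best possible.

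\begin{theorem}\label{joints}
A set of $N$ lines in $\R^3$ has at most $\sqrt6\,N^{3/2}$ joints.
\end{theorem}

Before \cite{GK}, the record was the bound $O(N^{1.6232})$ of Feldman and Sharir \cite{FS}. The sharp constant, which we do not attempt here, was found by Yu and Zhao \cite{YZ}.

The simplest earlier proofs that we know are those of Kaplan, Sharir and Shustin \cite{KSS} and of Quilodr\'an \cite{Q}, the latter as shortened by Nazarov. They have two stages. One shows, by contradiction, that some line carries few joints. The other deletes lines one after another while keeping track of the joints that survive. Zhang \cite{Z} gave a proof without deletion, valid over every field. It classifies the joints on each line by means of Taylor expansions in adapted coordinates, and checks that the classification does not depend on the coordinates. Our proof needs neither the two stages nor the expansions.

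Guth and Katz also settled a conjecture of Bourgain.

\begin{theorem}\label{Bourgain}
Let $L$ consist of $N^2$ lines in $\R^3$, at most $N$ of them in any one plane. If a set $P$ has at least $N$ points on every line of $L$, then $|P|\ge N^3/100$.
\end{theorem}

Solymosi and T\'oth \cite{ST} had earlier obtained $|P|=\Omega(N^{11/4})$. The proof in \cite{GK}, and the simpler one of Elekes, Kaplan and Sharir \cite{EKS}, factor a polynomial and use Bezout's theorem to count the critical and flat lines on its zero set. Koll\'ar \cite{K} obtained the better constant $1/50$ using ruled surfaces and the arithmetic genus. We use none of these tools.

Both theorems are discrete models of the Kakeya problem. As in \cite{GK}, we follow Dvir \cite{D} and begin with a polynomial of low degree that vanishes on all the lines. We differentiate it until it becomes a nonzero constant, and we call the first stage at which it fails to vanish on a line the \emph{depth} of that line. Each intersection point is then counted from a line of least depth through it. For joints, this finishes the proof. For Bourgain's problem, we add a computation with polynomials in one variable along that line.

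The ingredients have all been used before. The three elementary facts behind Theorem \ref{joints} (parameter counting, the bound on the number of roots, and the vanishing of the gradient at a joint) are those of \cite{GK,KSS,Q}. Counting joints as roots of one polynomial per line is Zhang's idea, and Carbery and Iliopoulou \cite{CI} express it through derivatives of least order that do not vanish on the line. These two papers are the closest to Section \ref{sec:joints}. Sharir and Solomon \cite{SS}, in the course of a longer argument about incidences on varieties, sort lines along a sequence of partial derivatives, and also use the constancy of the tangent plane along a flat line. The observation that three concurrent lines on a surface force flatness comes from \cite{GK}. What we add is the way these pieces are put together. For Theorem \ref{joints} this shortens an argument that was already short. For Theorem \ref{Bourgain} it removes the algebraic geometry altogether.

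No result from these papers is assumed below. A reader who wants only Theorem \ref{joints} needs Proposition \ref{count}, the first identity of Proposition \ref{tangent}, and Section \ref{sec:joints}.

\section{Algebraic Preliminaries}

All polynomials have real coefficients. We say that a polynomial \emph{vanishes on} a line if it is zero at every point of the line. Restricted to a line, a polynomial of degree at most $d$ is a polynomial in one variable of degree at most $d$. So it either vanishes on the line or has at most $d$ zeros there. The only other algebraic fact we need is the following.

\begin{proposition}\label{count}
If $X\subset\R^3$ has fewer than $\binom{d+3}{3}$ points, then some nonzero polynomial of degree at most $d$ is zero at every point of $X$.
\end{proposition}

\begin{proof}
The $\binom{d+3}{3}$ coefficients must satisfy $|X|$ homogeneous linear equations, and there are more unknowns than equations.
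\end{proof}

\section{Geometric Preliminaries}

We write $H_h(x)$ for the Hessian matrix of a polynomial $h$ at $x$.

\begin{proposition}\label{tangent}
If $h$ vanishes on the line through $x$ with direction $u$, then
$$u\cdot\nabla h(x)=0\qquad\text{and}\qquad u\cdot H_h(x)u=0.$$
\end{proposition}

\begin{proof}
Differentiate $h(x+su)=0$ once and twice at $s=0$.
\end{proof}

The next lemma is used only for Bourgain's problem.

\begin{lemma}\label{triple}
Let $M$ be a set of lines, at most $B$ of them in any plane, and let $h$ be a polynomial of degree at most $d$ that vanishes on all of them. Suppose that $\nabla h$ is not identically zero on the line $l\in M$. Then at most $\max(2d,\,d+B/2)$ points of $l$ lie on two or more other lines of $M$.
\end{lemma}

\begin{proof}
Parametrize $l$ as $x(t)=a+tv$, and put $n(t)=\nabla h(x(t))$, so that $n'(t)=H_h(x(t))v$. Call $t$ \emph{triple} if $x(t)$ lies on two or more other lines of $M$.

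We claim that $n(t)\times n'(t)=0$ for every triple $t$. We may assume that $n(t)\ne0$. By Proposition \ref{tangent}, the directions of three distinct lines through $x(t)$, one of them $v$, lie in the plane $T=n(t)^\perp$ and are zeros of the quadratic form $u\cdot H_h(x(t))u$. A quadratic form on a plane with three pairwise nonparallel zeros is identically zero. By polarization, $u\cdot H_h(x(t))v=0$ for all $u\in T$. Thus $n'(t)$ is orthogonal to $T$, and the claim follows.

The components of $n\times n'$ are polynomials of degree at most $2d$. If one of them is nonzero, there are at most $2d$ triple values and we are done.

Otherwise, fix $t_0$ with $n(t_0)\ne0$. Near $t_0$ the vector $n/|n|$ has derivative zero, since $n'$ is parallel to $n$. Hence $n(t)\times n(t_0)=0$ near $t_0$, and so for all $t$, this being a polynomial identity. Let $\Pi$ be the plane through $l$ with normal $n(t_0)$. Whenever $n(t)\ne0$, Proposition \ref{tangent} shows that all lines of $M$ through $x(t)$ lie in $\Pi$. Each triple $t$ with $n(t)\neq0$ therefore supplies two lines of $M\setminus\{l\}$ in $\Pi$, and different values of $t$ supply different lines. So there are at most $B/2$ such values. There are at most $d$ values with $n(t)=0$.
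\end{proof}

\section{Joints Problem}\label{sec:joints}

We now prove Theorem \ref{joints}.

Let $d=\lfloor\sqrt{6N}\rfloor$, so that $\binom{d+3}{3}>(d+1)^3/6>N(d+1)$. Applying Proposition \ref{count} to $d+1$ points from each line, we get a nonzero polynomial $f_0$ of degree at most $d$ that vanishes on all $N$ lines. Form a sequence
$$f_0,\ f_1,\ \dots,\ f_r$$
ending in a nonzero constant, in which each term after the first is a nonzero first partial derivative of the one before. The \emph{depth} of a line is the least $k$ for which $f_k$ does not vanish on it; thus $1\le k\le r$. On each line of depth $k$, mark the zeros of $f_k$. This marks at most $d$ points per line.

Let $x$ be a joint. Take three lines through $x$ with independent directions, and let $k$ be the least of their depths. Then $f_{k-1}$ vanishes on all three, so $\nabla f_{k-1}(x)=0$ by Proposition \ref{tangent}. In particular $f_k(x)=0$, and $x$ was marked on a line of depth $k$. Hence there are at most $Nd\le\sqrt6\,N^{3/2}$ joints. \qed

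\section{Bourgain's Incidence Problem}

We turn to Theorem \ref{Bourgain}. Suppose that $|P|<N^3/100$, and let $d=\lfloor 2N/5\rfloor$. Since
$$\binom{d+3}{3}>\frac16\Big(\frac{2N}{5}\Big)^3>\frac{N^3}{100},$$
some nonzero polynomial $f_0$ of degree at most $d$ is zero on $P$. Every line of $L$ contains more than $d$ points of $P$, so $f_0$ vanishes on every line of $L$. Define $f_1,\dots,f_r$ and the depths as in Section \ref{sec:joints}, and list the lines as $l_1,\dots,l_{N^2}$ in order of nondecreasing depth.

Suppose that $l_i$ has depth $k$. Then $f_{k-1}$ vanishes on $l_i$ and on all later lines. Its gradient has $f_k$ as a component, and so is not identically zero on $l_i$. We apply Lemma \ref{triple} with $h=f_{k-1}$, $M=\{l_j:j\ge i\}$ and $B=N$. It shows that at most
$$\max(2d,\,d+N/2)\le\frac{9N}{10}$$
points of $l_i$ lie on two or more later lines.

Thus $l_i$ contains at least $N/10$ points of $P$ that lie on at most one later line. A given point is counted in this way for at most two values of $i$, namely those of the last two lines through it. Summing over $i$, we obtain
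$$2|P|\ge N^2\cdot\frac N{10}.$$
So $|P|\ge N^3/20$, contrary to our assumption. \qed

\end{document}
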